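\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
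\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[ISR for Neretin groups]{Invariant subalgebra rigidity for Neretin groups and other non-discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the von Neumann algebra of a Neretin group has no conjugation invariant von Neumann subalgebras apart from the scalars and itself. This gives the first non-discrete locally compact groups with the ISR (invariant subalgebra rigidity) property. More generally, for a large family of groups of tree almost automorphisms we determine all subalgebras normalized by a single open amenable subgroup. Amenable non-discrete examples and a Galois correspondence follow. We also show that a locally compact group with the ISR property must be totally disconnected.
\end{abstract}

\maketitle

\section{Introduction}

The group von Neumann algebra $L(G)$ of a locally compact group $G$ carries the action of $G$ by conjugation. Each closed normal subgroup $H$ provides an invariant subalgebra $L(H)$, and it is a basic problem to decide when there are no others. For lattices in higher rank Lie groups this was settled by Kalantar and Panagopoulos \cite{KP}, after earlier work of Alekseev and Brugger \cite{AB} on invariant subfactors. Amrutam and Jiang \cite{AJ} named the phenomenon the \emph{ISR property}.

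The list of examples has grown quickly. It includes acylindrically hyperbolic groups with trivial amenable radical \cite{CDS}, the finitary symmetric group \cite{JZ}, many approximately finite groups \cite{DJ}, certain amenable semidirect products \cite{ADJS} and, most recently, all mixed identity-free groups \cite{AKP}. There are also relative versions, in which the subalgebra is only assumed to be normalized by a subgroup \cite{Am,AD,AKP}.

All of these groups are discrete. The proofs start from the trace-preserving conditional expectation onto an invariant subalgebra, and for a non-discrete group this tool is missing: the Plancherel weight is infinite, and there is no reason for it to be semifinite on the subalgebra. There is also a real obstruction. The centre of $L(G)$ is invariant, so a non-abelian simple group can have the ISR property only if $L(G)$ is a factor. This rules out the usual non-discrete simple groups, such as $\mathrm{PSL}_n(\mathbb R)$ and $\mathrm{PSL}_n(\mathbb Q_p)$. To our knowledge, it has been open whether any non-discrete group has the ISR property.

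The natural candidates are the Neretin groups $\cN_{d,k}$ of almost automorphisms of trees \cite{Ne}. They are non-discrete, compactly generated and simple \cite{Ka,CDM}. They contain no lattices \cite{BCGM} and have no non-trivial invariant random subgroups \cite{Zh}, and Morando \cite{Mo} proved that their von Neumann algebras are factors. Our first result strengthens Morando's theorem and solves the problem above.

\begin{thmx}\label{thm:A}
For all $d\ge2$ and $k\ge1$ the Neretin group $\cN_{d,k}$ has the ISR property. That is, the only invariant von Neumann subalgebras of $L(\cN_{d,k})$ are $\C1$ and $L(\cN_{d,k})$.
\end{thmx}

We obtain this from a more precise statement, which covers the almost automorphism group $V$ attached to any closed self-similar regular branch group $D$. The definitions are given in Section \ref{sec:neretin}. Besides Neretin groups, the family includes the groups of Caprace and De Medts \cite{CDM} and the locally compact completion of R\"over's group. The group $V$ is non-discrete whenever $D$ is infinite. It has an open amenable subgroup $O$, consisting of the elements which preserve the uniform measure on the boundary.

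\begin{thmx}\label{thm:B}
Let $V$ and $O$ be as above. Then the following hold:
\begin{itemize}
\item[(i)] a von Neumann subalgebra of $L(V)$ which is normalized by $O$ is either $\C1$, or $L(H)$ for an open subgroup $H\le V$ normalized by $O$;
\item[(ii)] every group $G$ with $O\le G\le V$ has the ISR property, and in particular so does the amenable group $O$;
\item[(iii)] $H\mapsto L(H)$ is a bijection from the subgroups between $O$ and $V$ onto the von Neumann algebras between $L(O)$ and $L(V)$.
\end{itemize}
\end{thmx}

All these groups are totally disconnected, and this cannot be avoided.

\begin{thmx}\label{thm:C}
A locally compact group with the ISR property is totally disconnected.
\end{thmx}

The main step in the proof of Theorem \ref{thm:B} is to show that two non-trivial invariant subalgebras cannot commute. We cut $L(V)$ by the projections of smaller and smaller compact open subgroups. The corners are finite von Neumann algebras, so they have conditional expectations, and they contain copies of the symmetric group on $N$ letters, with $N\to\infty$. A non-scalar element has Fourier coefficients of size at least $C^{-N}$ at this scale, which forces the expectation to retain at least an exponentially small part of the symmetric group. On the other hand, the part retained by two commuting subalgebras simultaneously is at most $(2^N/N!)^{1/4}$. The factorial beats the exponential.

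Inside the corners we use the character method of \cite{JZ,DJ}, together with the fact that $s^{-1}E(s)$ commutes with the range of $E$, in the form recorded in \cite[Proposition 2.1]{ADJS}. Products of the characters attached to a subalgebra and to its commutant are used in \cite{CDS,DJ}. In the discrete setting of \cite{JZ,DJ} one finishes by appealing to a classification of characters. Here the characters live on finite groups and are very close to the regular one, so we need quantitative estimates instead. Comparing factorial and exponential growth in Neretin groups is an idea of Bader, Caprace, Gelander and Mozes \cite{BCGM}, developed in \cite{Zh,Mo}. For Galois correspondences in crossed products by totally disconnected groups see \cite{BB}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} deals with Fourier coefficients and corners of invariant subalgebras for totally disconnected groups. Section \ref{sec:finite} contains the estimates for finite groups of unitaries. In Section \ref{sec:neretin} we introduce the groups $V$ and $O$ and prove Theorems \ref{thm:B} and \ref{thm:A}. Section \ref{sec:remarks} contains the proof of Theorem \ref{thm:C} and two questions.

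\section{Preliminaries on invariant subalgebras in the non-discrete case}\label{sec:prelim}

We first fix our conventions.

\subsection*{Notation}
\begin{itemize}
\item $L(G)\subseteq B(L^2(G))$ is generated by the left translations. We use the same symbol for an element of $G$ and for the corresponding unitary.
\item For a closed subgroup $H$, we identify $L(H)$ with the von Neumann subalgebra of $L(G)$ generated by $H$.
\item Von Neumann subalgebras are unital. For $\cM\subseteq L(G)$ we put $\cM^c=\cM'\cap L(G)$ and write $Z(\cM)$ for the centre.
\item A subgroup $H$ \emph{normalizes} $\cM$ if $h\cM h^{-1}=\cM$ for all $h\in H$. We call $\cM$ \emph{invariant} if $G$ normalizes it.
\item For a finite group $F$, the symbol $\E_{s\in F}$ denotes the average over $F$, and $\cl(F)$ is the number of conjugacy classes.
\end{itemize}

\begin{definition}
A locally compact group $G$ has the \emph{ISR property} if every invariant von Neumann subalgebra of $L(G)$ equals $L(H)$ for some closed normal subgroup $H$.
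\end{definition}

For the rest of this section $G$ is second countable, unimodular and totally disconnected, and $\Tr$ is the Plancherel trace on $L(G)$. For a compact open subgroup $K$, let $p_K=\int_K t\,dt\in L(G)$, where $dt$ is the Haar probability measure of $K$. This is a projection of finite trace, and $gp_Kg^{-1}=p_{gKg^{-1}}$. The corner $p_KL(G)p_K$ has the faithful normal tracial state $\tau_K=\Tr/\Tr(p_K)$. If $s$ normalizes $K$, then $sp_K$ is a unitary of the corner, and $\tau_K(sp_K)=0$ unless $s\in K$. If the groups $K_n$ decrease to $\{e\}$, then $p_{K_n}\to1$ strongly.

The \emph{Fourier coefficients} of $x\in L(G)$ are defined by
\[
x\,1_K=\sum_{gK\in G/K}\widehat x(gK)\,1_{gK},\qquad\text{equivalently}\qquad
\widehat x(gK)=\frac{\Tr(g^{-1}xp_K)}{\Tr(p_K)}.
\]
They are weakly continuous in $x$, and they satisfy
\begin{equation}\label{eq:bessel}
\sum_{gK\in G/K}|\widehat x(gK)|^2\le\|x\|^2,\qquad
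\widehat{hxh^{-1}}(hgKh^{-1})=\widehat x(gK).
\end{equation}
Let $K'\le K$ be open. Since $x$ commutes with right convolution by $1_K$, we have
\begin{equation}\label{eq:add}
\widehat x(gK)=\sum_{tK'\in K/K'}\widehat x(gtK').
\end{equation}
The \emph{support} $\supp(x)$ is the complement of the set of those $\gamma\in G$ which have a neighbourhood $W$ such that $\widehat x(gK)=0$ whenever $gK\subseteq W$. By \eqref{eq:bessel}, $\supp(hxh^{-1})=h\supp(x)h^{-1}$.

\begin{lemma}\label{lem:support}
If $\supp(x)\subseteq\{e\}$, then $x$ is a scalar.
\end{lemma}

\begin{proof}
By compactness and \eqref{eq:add}, $\widehat x(gK)=0$ whenever $g\notin K$. Using \eqref{eq:add} again, $\alpha=\widehat x(K)$ does not depend on $K$. So $x1_K=\alpha1_K$ for all $K$. The right translates of these vectors span a dense subspace of $L^2(G)$, hence $x=\alpha1$.
\end{proof}

The next proposition allows us to pass to finite corners and back.

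\begin{proposition}\label{prop:corner}
Let $\cM\subseteq L(G)$ be a von Neumann subalgebra normalized by a compact open subgroup $K$, and put $p=p_K$. Then
\begin{itemize}
\item[(1)] $p\cM p$ is a von Neumann subalgebra of $pL(G)p$, and it is abelian if $\cM$ is;
\item[(2)] $(p\cM p)'\cap pL(G)p=p\cM^cp$;
\item[(3)] if open subgroups $K_n\le K$ decrease to $\{e\}$, and a bounded sequence $y_n\in p_{K_n}\cM p_{K_n}$ converges weakly to $y$, then $y\in\cM$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cM^K$ be the algebra of elements of $\cM$ which commute with $K$. For $x\in\cM$ we have $pxp=\big(\int_Ktxt^{-1}dt\big)p$. Therefore $p\cM p$ is the image of the normal $*$-homomorphism $\cM^K\ni x\mapsto xp$. This proves (1).

It also shows that in (3) we can write $y_n=x_np_{K_n}$ with $x_n\in\cM$ and $\|x_n\|=\|y_n\|$. Then $x_n-y_n=x_n(1-p_{K_n})\to0$ strongly, so $y\in\cM$.

For (2), let $B$ be the von Neumann algebra generated by $\cM$ and $K$. The span of $\cM K$ is dense in $B$, so $pBp=p\cM p$. Also $B'\cap L(G)=(\cM^c)^K$ and $(\cM^c)^Kp=p\cM^cp$. The inclusion $\supseteq$ follows. Conversely, let $y\in pL(G)p$ commute with $pBp$. Choose partial isometries $v_i\in B$ such that $v_0=p$, $v_i^*v_i\le p$ and $\sum_iv_iv_i^*$ is the central support of $p$ in $B$. Since $y$ commutes with each $v_j^*bv_i$ for $b\in B$, the element $\tilde y=\sum_iv_iyv_i^*$ lies in $B'\cap L(G)$. Finally $\tilde yp=y$.
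\end{proof}

\section{Finite groups of unitaries and commuting subalgebras}\label{sec:finite}

In this section $\mathcal H$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $F$ is a finite group of unitaries in $\mathcal H$. For a von Neumann subalgebra $P$ normalized by $F$, with $\tau$-preserving conditional expectation $E_P$, we set
\[
\chi_P(s)=E_P(s)^*E_P(s)\quad(s\in F),\qquad a_P=\E_{s\in F}\,\chi_P(s).
\]
The element $a_P$ measures how much of $F$ is retained by $P$. The following is a centre-valued form of the facts listed in \cite[Proposition 2.1]{ADJS}.

\begin{lemma}\label{lem:char}
Let $P$ be normalized by $F$. Then
\begin{itemize}
\item[(1)] $c_s=s^{-1}E_P(s)$ belongs to $P'\cap\mathcal H$, and $E_P(c_s)=\chi_P(s)\in Z(P)$;
\item[(2)] $a_P$ commutes with $F$;
\item[(3)] for every positive $q\in Z(P)$, the function $s\mapsto\tau(q\chi_P(s))$ is non-negative and positive definite on $F$.
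\end{itemize}
\end{lemma}

\begin{proof}
For $x\in P$ we have $E_P(s)x=E_P(sxs^{-1}s)=sxs^{-1}E_P(s)$, so $c_s$ commutes with $P$. Hence $\chi_P(s)=c_s^*c_s$ lies in $P\cap P'$, and $E_P(c_s)=E_P(s^{-1})E_P(s)=\chi_P(s)$. This is (1). Part (2) follows from $t\chi_P(s)t^{-1}=\chi_P(tst^{-1})$.

For (3), let $e_P$ be the Jones projection, and let $\widehat\tau$ be the trace on the basic construction determined by $\widehat\tau(xe_Py)=\tau(xy)$. The self-adjoint elements $f_s=sq^{1/2}e_Ps^{-1}$ satisfy
\[
\widehat\tau(f_sf_t)=\tau\big(q^{1/2}E_P(s^{-1}t)q^{1/2}E_P(t^{-1}s)\big)=\tau\big(q\chi_P(t^{-1}s)\big).
\]
So the function in question is given by a Gram matrix.
\end{proof}

If $\phi$ is positive definite on a finite group $F$, then so is $\phi-\E_F\phi$, because subtracting the mean removes the invariant component of the GNS vector. Means of positive definite functions are non-negative. Therefore, for positive definite $\phi,\psi$ and a subgroup $S\le F$,
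\begin{equation}\label{eq:pd}
\E_S\,\phi\ \ge\ \E_F\,\phi,\qquad \E_F(\phi\psi)\ \ge\ (\E_F\,\phi)(\E_F\,\psi).
\end{equation}

We now bound what an abelian algebra can retain.

\begin{lemma}\label{lem:abelian}
Suppose that $\tau(s)=0$ for all $s\in F\setminus\{1\}$, and let $Z\subseteq\mathcal H$ be an abelian von Neumann subalgebra. Then
\[
\E_{s\in F}\|E_Z(s)\|_2^2\le\big(\cl(F)/|F|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $Z=C(\Omega)$. For $\omega\in\Omega$, the formula $\varphi(x)=E_Z(x)(\omega)$ defines a state on $\C[F]$. So $\varphi(s)=\sum_\pi\tr(\rho_\pi\pi(s))$, where $\pi$ runs over the irreducible representations of $F$ and the matrices $\rho_\pi$ satisfy $0\le\rho_\pi\le1$. Let $d_\pi$ be the dimension of $\pi$ and $z_\pi\in\C[F]$ its central projection. Schur orthogonality gives
\[
\E_{s\in F}|\varphi(s)|^2=\sum_\pi d_\pi^{-1}\tr(\rho_\pi^2)\le\sum_\pi d_\pi^{-1}\varphi(z_\pi).
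\]
Integrate over $\omega$ and use $\tau(z_\pi)=d_\pi^2/|F|$. We get the bound $\sum_\pi d_\pi/|F|$, which is at most $(\cl(F)/|F|)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

The main result of this section says that a subalgebra and its commutant cannot both retain much of $F$ over the same part of their common centre.

\begin{proposition}\label{prop:pair}
Suppose that $\tau(s)=0$ for all $s\in F\setminus\{1\}$. Let $P,Q\subseteq\mathcal H$ be von Neumann subalgebras normalized by $F$, with $Q=P'\cap\mathcal H$ and $P=Q'\cap\mathcal H$. Then
\[
\tau(a_Pa_Q)\le\big(\cl(F)/|F|\big)^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $Z=P\cap Q=Z(P)=Z(Q)$. Fix $s\in F$. By Lemma \ref{lem:char}, $c=s^{-1}E_P(s)$ lies in $Q$ and $c'=s^{-1}E_Q(s)$ lies in $P$. These two contractions commute, so
\[
z:=scc'=E_P(s)c'=E_Q(s)c
\]
is a contraction in $P\cap Q$. Hence $|\tau(cc')|=|\tau(s^{-1}z)|\le\|E_Z(s)\|_2$. Using Lemma \ref{lem:char}(1) first for $P$ and then for $Q$, we also have
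\[
\tau(cc')=\tau(\chi_P(s)c')=\tau(\chi_P(s)\chi_Q(s)).
\]

By Lemma \ref{lem:char}(3), the functions $\chi_P$ and $\chi_Q$ are positive definite at each point of the spectrum of $Z$. So \eqref{eq:pd} gives $a_Pa_Q\le\E_s\chi_P(s)\chi_Q(s)$ in $Z$. Altogether
\[
\tau(a_Pa_Q)\le\E_s\|E_Z(s)\|_2\le\big(\E_s\|E_Z(s)\|_2^2\big)^{1/2},
\]
and Lemma \ref{lem:abelian} completes the proof.
\end{proof}

\section{Groups of almost automorphisms and their invariant subalgebras}\label{sec:neretin}

Fix $d\ge2$ and $k\ge1$, and let $\Sigma=\{1,\dots,d\}$. Every automorphism $g$ of the rooted tree $\Sigma^*$ has \emph{sections} $g|_i$, defined by $g(iw)=g(i)\,g|_i(w)$ for $i\in\Sigma$. Throughout this section $D\le\Aut(\Sigma^*)$ is a closed subgroup with the following two properties:
\begin{itemize}
\item all sections of elements of $D$ lie in $D$;
\item $D$ has an open normal subgroup $R$ containing $R^\Sigma$, the group of all automorphisms which fix the first letter and have their sections in $R$.
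\end{itemize}
Then $R^\Sigma$ is open in $R$, and we write $\iota=[R:R^\Sigma]$.

Let $X=\{1,\dots,k\}\times\Sigma^{\mathbb N}$. A \emph{word} of length $n$ is an element of $L_n=\{1,\dots,k\}\times\Sigma^n$, and the \emph{cylinder} of a word $v$ is $[v]=v\Sigma^{\mathbb N}\subseteq X$. A \emph{partition} is a finite set $\cU$ of words whose cylinders partition $X$. We put $\cU_n=\cU\Sigma^n$.

The group $V$ consists of the homeomorphisms $g$ of $X$ for which there is a partition $\cU$ such that
\begin{equation}\label{eq:adapted}
g(vw)=v'\,g_v(w)\qquad(v\in\cU,\ w\in\Sigma^{\mathbb N}),
\end{equation}
with words $v'$ and elements $g_v\in D$. We then say that $\cU$ is \emph{adapted} to $g$, and we write $g\cU$ for the partition formed by the words $v'$. Refinements of adapted partitions are adapted.

Let $K_\cU\cong R^{\,\cU}$ be the group of elements \eqref{eq:adapted} with $v'=v$ and $g_v\in R$ for all $v\in\cU$. Splitting one word of $\cU$ into its $d$ children replaces $K_\cU$ by an open subgroup of index $\iota$. Moreover,
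\begin{equation}\label{eq:conj}
gK_\cU g^{-1}=K_{g\cU}\qquad\text{if $\cU$ is adapted to $g$.}
\end{equation}
Thus the $K_\cU$ form a basis of compact open subgroups for a second countable group topology on $V$; see also \cite{LB}. The Haar measure of $K_\cU$ depends only on $|\cU|$, so $V$ is unimodular by \eqref{eq:conj}.

Let $O_n=D\wr\Sym(L_n)$ be the group of those $g$ for which $L_n$ is adapted and $gL_n=L_n$. The $O_n$ form an increasing sequence of compact open subgroups, so $O=\bigcup_nO_n$ is open and amenable. An element \eqref{eq:adapted} belongs to $O$ exactly when $v$ and $v'$ have the same length for all $v\in\cU$. In particular, $K_\cU\le O$.

\begin{example}
For $D=R=\Aut(\Sigma^*)$, the group $V$ is the Neretin group $\cN_{d,k}$. Taking for $D=R$ the iterated wreath product of a subgroup of $\Sym(\Sigma)$ gives the groups of \cite{CDM}. The closure of the first Grigorchuk group gives the completion of R\"over's group.
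\end{example}

For a word $u$, let $\Sym_n(u)\le O$ be the group of maps $uyw\mapsto u\sigma(y)w$, where $y\in\Sigma^n$ and $\sigma\in\Sym(\Sigma^n)$, extended by the identity outside $[u]$. Let $\Alt_n(u)$ be its alternating subgroup. Both sequences of groups increase with $n$.

We say that $\gamma\in V$ is \emph{displacing at} $(\cU,u)$ if $\cU$ is adapted to $\gamma$, $u\in\cU\cap\gamma\cU$ and $\gamma^{-1}[u]\ne[u]$. Then $\gamma^{-1}[u]=[u']$ for some $u'\in\cU\setminus\{u\}$, and every element of $\gamma K_\cU$ is also displacing at $(\cU,u)$.

\begin{lemma}\label{lem:displace}
Let $\gamma,\gamma'\in V\setminus\{e\}$. There are $o\in O$ and pairs $(\cU,u)$, with $u$ arbitrarily long, at which both $\gamma$ and $o\gamma'o^{-1}$ are displacing.
\end{lemma}

\begin{proof}
Pick $y\in X$ with $\gamma'^{-1}y\ne y$. For large $m$, these two points lie in different cylinders of length $m$, and there are $v_1,v_2\in L_m$ such that $[v_1]$, $\gamma^{-1}[v_1]$ and $[v_2]$ are pairwise disjoint. Let $o\in\Sym(L_m)$ carry $y$ into $[v_1]$ and $\gamma'^{-1}y$ into $[v_2]$. Put $z=oy$ and $\gamma''=o\gamma'o^{-1}$. Then the points $z$, $\gamma^{-1}z$ and $\gamma''^{-1}z$ are distinct.

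Fix a partition adapted to both $\gamma$ and $\gamma''$. If $u$ is a long enough prefix of $z$, then $[u]$, $\gamma^{-1}[u]$ and $\gamma''^{-1}[u]$ are disjoint cylinders, each inside a single cell of this partition. Take for $\cU$ a refinement having all three as cells.
\end{proof}

Whenever a pair $(\cU,u)$ has been fixed, we write
\[
K_n=K_{\cU_n},\quad p_n=p_{K_n},\quad\tau_n=\tau_{K_n},\quad S_n=\Sym_n(u),\quad N=d^n,\quad\varepsilon_n=2^N/N!.
\]
The groups $K_n$ decrease to $\{e\}$. The number of partitions of the integer $N$ is at most $2^N$, so
\begin{equation}\label{eq:growth}
[K_0:K_n]\le\iota^{|\cU|N},\qquad\cl(S_n)\le2^N,\qquad\cl(S_n)/|S_n|\le\varepsilon_n.
\end{equation}
Note that $C^N\varepsilon_n^{\theta}\to0$ for all $C,\theta>0$.

\begin{lemma}\label{lem:F}
Let $g$ be displacing at $(\cU,u)$, and put $g_h=hgh^{-1}$ for $h\in S_n$. Then
\begin{itemize}
\item[(1)] $S_n$ and $g^{-1}S_ng$ generate their direct product $F$, which lies in $O$, normalizes $K_n$ and meets $K_n$ trivially;
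\item[(2)] $S_n$ normalizes $gK_ng^{-1}$;
\item[(3)] $g_h^{-1}g_{h'}=(hh'^{-1})\cdot g^{-1}(h^{-1}h')g\in F$ for all $h,h'\in S_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g^{-1}[u]=[u']$. The group $g^{-1}S_ng$ is supported on $[u']$, which is disjoint from $[u]$, so it commutes with $S_n$. It permutes the cylinders $[u'y]$, $y\in\Sigma^n$, with sections in $D$. Hence $F\le O$, the partition $\cU_n$ is adapted to all elements of $F$, and $F$ permutes $\cU_n$ faithfully. Now (1) follows from \eqref{eq:conj}. So does (2), because $gK_ng^{-1}=K_{(g\cU)_n}$ and $u\in g\cU$. For (3), write $g_h^{-1}g_{h'}=h\,(g^{-1}h^{-1}h'g)\,h'^{-1}$ and note that the middle factor commutes with $h$.
\end{proof}

We first record a relative commutant computation. It uses the same counting idea as Morando's proof of factoriality \cite{Mo}.

\begin{lemma}\label{lem:commutant}
Let $y\in L(V)$. Suppose that for some $\ell$, the element $y$ commutes with $\Alt_n(v)$ for all $n$ and all words $v$ of length at least $\ell$. Then $y$ is a scalar.
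\end{lemma}

\begin{proof}
Let $\gamma\ne e$. By Lemma \ref{lem:displace}, $\gamma$ is displacing at some $(\cU,u)$ with $u$ of length at least $\ell$. Let $g\in\gamma K_0$. By Lemma \ref{lem:F}, the cosets $g_hK_n=hgK_nh^{-1}$, $h\in\Alt_n(u)$, are pairwise distinct. By \eqref{eq:bessel}, $\widehat y$ takes the same value on all of them, so $|\widehat y(gK_n)|\le\|y\|(N!/2)^{-1/2}$. For fixed $m$, \eqref{eq:add} and \eqref{eq:growth} now give
\[
|\widehat y(gK_m)|\le\iota^{|\cU|N}\|y\|(N!/2)^{-1/2}\longrightarrow0\qquad(n\to\infty).
\]
Hence $\gamma\notin\supp(y)$, and Lemma \ref{lem:support} applies.
\end{proof}

\subsection*{Subalgebras of $L(V)$ normalized by $O$}

Let $\cM\subseteq L(V)$ be a von Neumann subalgebra normalized by $O$, and fix a pair $(\cU,u)$. By Proposition \ref{prop:corner}, $P_n=p_n\cM p_n$ is a von Neumann subalgebra of the finite algebra $p_nL(V)p_n$. Any finite subgroup of $O$ which normalizes $K_n$ and meets it trivially embeds in the unitary group of this corner through $s\mapsto sp_n$. Its image normalizes $P_n$, and $\tau_n$ vanishes on its non-trivial elements. So Section \ref{sec:finite} applies, and we put
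\[
a_n(\cM)=\E_{s\in S_n}\,\chi_{P_n}(sp_n)\in Z(P_n).
\]
The next estimate links the Fourier coefficients of elements of $\cM$ to this quantity.

\begin{proposition}\label{prop:coeff}
Let $g$ be displacing at $(\cU,u)$, and let $q\in Z(P_n)$ be a projection commuting with $S_n$. Then for every contraction $x\in\cM$,
\[
|\widehat{xq}(gK_n)|^4\le\cl(S_n)\,\tau_n\big(q\,a_n(\cM)\big).
\]
\end{proposition}

\begin{proof}
We drop the index $n$ and scale $\Tr$ so that $\Tr(p)=1$. Let $F$ and $g_h$ be as in Lemma \ref{lem:F}. Define
\[
\psi(t)=\tau\big(q\chi_P(tp)\big)=\|qE_P(tp)\|_2^2\qquad(t\in F).
\]
This function is positive definite by Lemma \ref{lem:char}(3).

For $h\in S$ put $x_h=hxh^{-1}\in\cM$ and
\[
\xi_h=h(xqg^{-1})h^{-1}=x_h\,q\,g_h^{-1}.
\]
The projection $p'=gpg^{-1}$ has trace one and commutes with $S$, by Lemma \ref{lem:F}(2). Hence $\xi_h=\xi_hp'$ for all $h$. Also $\Tr(\xi_h)=\Tr(g^{-1}xq)=\widehat{xq}(gK)$. The Cauchy--Schwarz inequality gives
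\[
|\widehat{xq}(gK)|^2\le\|\E_h\xi_h\|_2^2=\E_{h,h'}\Tr\big(q\,x_{h'}^*x_h\,q\cdot g_h^{-1}g_{h'}\big).
\]
The element $y=qx_{h'}^*x_hq$ is a contraction in $P$ with $y=yq$. So for $t\in F$ we have $|\Tr(yt)|=|\tau(y\,qE_P(tp))|\le\psi(t)^{1/2}$. Therefore
\begin{equation}\label{eq:mt}
|\widehat{xq}(gK)|^2\le\frac1{|S|^2}\sum_{t\in F}m(t)\,\psi(t)^{1/2},
\end{equation}
where $m(t)$ is the number of pairs $(h,h')$ with $g_h^{-1}g_{h'}=t$.

By Lemma \ref{lem:F}(3), knowing $g_h^{-1}g_{h'}$ is the same as knowing $r=h^{-1}h'$ and $hh'^{-1}=hr^{-1}h^{-1}$. Thus $m(g_h^{-1}g_{h'})$ is the order of the centralizer $C_S(r)$, and
\[
\sum_{t\in F}m(t)^2=\sum_{h,h'\in S}|C_S(h^{-1}h')|=|S|^2\cl(S).
\]
Apply the Cauchy--Schwarz inequality to \eqref{eq:mt}. Since $|F|=|S|^2$, we obtain $|\widehat{xq}(gK)|^4\le\cl(S)\,\E_F\psi$. Finally $\E_F\psi\le\E_S\psi=\tau(q\,a(\cM))$ by \eqref{eq:pd}.
\end{proof}

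\begin{corollary}\label{cor:vanish}
Let $\gamma$ be displacing at $(\cU,u)$. Suppose that for $n$ in an infinite set we are given projections $q_n\in Z(P_n)$, commuting with $S_n$, such that
\[
\tau_n\big(q_na_n(\cM)\big)\le\varepsilon_n^{1/8}.
\]
If $q_n\to q$ weakly along this set, then $\gamma\notin\supp(xq)$ for every $x\in\cM$.
\end{corollary}

\begin{proof}
We may assume that $\|x\|\le1$. Fix $g\in\gamma K_0$ and $m\ge0$. Every element of $gK_m$ is displacing at $(\cU,u)$. So for $n\ge m$, Proposition \ref{prop:coeff} together with \eqref{eq:add} and \eqref{eq:growth} gives
\[
|\widehat{xq_n}(gK_m)|\le\iota^{|\cU|N}\,2^{N/4}\,\varepsilon_n^{1/32}\longrightarrow0.
\]
Thus $\widehat{xq}(gK_m)=0$. By \eqref{eq:add}, $\widehat{xq}$ vanishes on every coset contained in $\gamma K_0$.
\end{proof}

We apply this corollary three times. First we exclude abelian subalgebras.

\begin{proposition}\label{prop:noabelian}
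If $\cM$ is abelian and normalized by $O$, then $\cM=\C1$.
\end{proposition}

\begin{proof}
Let $\gamma\ne e$ be displacing at $(\cU,u)$. The algebras $P_n$ are abelian, so $\tau_n(a_n(\cM))\le\varepsilon_n^{1/2}$ by Lemma \ref{lem:abelian} and \eqref{eq:growth}. Corollary \ref{cor:vanish}, with $q_n=p_n\to1$, shows that $\gamma\notin\supp(x)$ for all $x\in\cM$. Now use Lemma \ref{lem:support}.
\end{proof}

Next we exclude commuting pairs.

\begin{proposition}\label{prop:nopair}
If $\cM$ is normalized by $O$ and $\cM\ne\C1$, then $\cM^c=\C1$.
\end{proposition}

\begin{proof}
Suppose that $\cQ=\cM^c\ne\C1$. Replacing $\cM$ by $\cQ^c\supseteq\cM$, we may assume that $\cM$ and $\cQ$ are each other's relative commutants. Both are normalized by $O$. Their intersection is abelian, so $\cM\cap\cQ=\C1$ by Proposition \ref{prop:noabelian}.

By Lemma \ref{lem:support}, there are $x\in\cM$, $y\in\cQ$ and non-trivial elements $\gamma\in\supp(x)$, $\gamma'\in\supp(y)$. Conjugating $y$ by an element of $O$ as in Lemma \ref{lem:displace}, we arrange that $\gamma$ and $\gamma'$ are displacing at the same pair $(\cU,u)$.

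By Proposition \ref{prop:corner}(2), $P_n=p_n\cM p_n$ and $Q_n=p_n\cQ p_n$ are each other's relative commutants in $p_nL(V)p_n$. Write $a_n=a_n(\cM)$ and $b_n=a_n(\cQ)$. These are positive elements of $Z(P_n)=Z(Q_n)$, and Proposition \ref{prop:pair} gives $\tau_n(a_nb_n)\le\varepsilon_n^{1/4}$.

Let $q_n\le p_n$ be the spectral projection of $a_n$ for the interval $[0,\varepsilon_n^{1/8}]$, and let $q_n'=p_n-q_n$. Both projections lie in $Z(P_n)=Z(Q_n)$, and they commute with $S_n$ by Lemma \ref{lem:char}(2). We have
\[
\tau_n(q_na_n)\le\varepsilon_n^{1/8},\qquad
\tau_n(q_n'b_n)\le\varepsilon_n^{-1/8}\tau_n(a_nb_n)\le\varepsilon_n^{1/8}.
\]
Along a subsequence, $q_n$ converges weakly to some $q$, and then $q_n'\to1-q$. By Proposition \ref{prop:corner}(3), $q\in\cM\cap\cQ$, so $q$ is a scalar. Corollary \ref{cor:vanish} for $\cM$ gives $\gamma\notin\supp(xq)$, which forces $q=0$. The same corollary for $\cQ$ gives $\gamma'\notin\supp(y(1-q))$, which forces $q=1$. This is a contradiction.
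\end{proof}

The third application produces group elements inside $\cM$.

\begin{proposition}\label{prop:open}
If $\cM$ is normalized by $O$ and $\cM\ne\C1$, then $H_0=\{o\in O:o\in\cM\}$ is an open normal subgroup of $O$ containing $\Alt(L_n)$ for every $n$.
\end{proposition}

\begin{proof}
Clearly $H_0$ is a closed normal subgroup of $O$. Choose $x\in\cM$ and $e\ne\gamma\in\supp(x)$, and let $\gamma$ be displacing at $(\cU,u)$. By Propositions \ref{prop:nopair} and \ref{prop:corner}(2), $P_n$ has trivial relative commutant in the corner. So for $s\in S_n$, Lemma \ref{lem:char}(1) shows that $E_{P_n}(sp_n)$ is a multiple of $sp_n$, and hence is either $0$ or $sp_n$. The set $T_n=\{s\in S_n:sp_n\in P_n\}$ is a normal subgroup of $S_n$, and $\tau_n(a_n(\cM))=|T_n|/N!$.

If $T_n$ were trivial for infinitely many $n$, then Corollary \ref{cor:vanish} with $q_n=p_n$ would give $\gamma\notin\supp(x)$. Hence $T_n\supseteq\Alt_n(u)$ for all large $n$. For $s\in\Alt_m(u)$ we therefore have $sp_n\in P_n$ for all large $n$, and so $s\in\cM$ by Proposition \ref{prop:corner}(3). Thus $H_0$ meets the simple group $\Alt(L_n)$ non-trivially for all large $n$. By normality it contains these groups, which increase with $n$.

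It remains to prove that $H_0$ is open. Put $J_n=K_{L_n}$, so that $O_n/J_n=(D/R)\wr\Sym(L_n)$. In the quotient $O_n/(H_0\cap O_n)J_n$ the group $\Alt(L_n)$ becomes trivial. For large $n$ it acts transitively on $L_n$, so all coordinate copies of $D/R$ have the same image. The quotient therefore has order at most $2[D:R]$. Since $J_n\le O_0$, the open subgroups $(H_0\cap O_0)J_n$ have index at most $2[D:R]$ in $O_0$. They decrease, so they stabilize. Their intersection is $H_0\cap O_0$, because $H_0$ is closed. Hence $H_0\cap O_0$ is open.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Let $\cM\ne\C1$ be normalized by $O$, and let $H_0$ be as in Proposition \ref{prop:open}. Then $\cM$ contains $p_K$ for all sufficiently small compact open subgroups $K$. So $\Tr$ is semifinite on $\cM$, and there is a normal $\Tr$-preserving conditional expectation $E:L(V)\to\cM$.

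Fix $g\in V$, and let $v$ be a word at least as long as all the words of some partition adapted to $g$. Then $g(vw)=v'g_v(w)$ with $g_v\in D$. Let $o\in O$ act by $v'w\mapsto v'g_v(w)$ on $[v']$ and trivially elsewhere. Then
\[
g\Alt_n(v)g^{-1}=o\Alt_n(v')o^{-1}.
\]
By Proposition \ref{prop:open}, both $\Alt_n(v)$ and $g\Alt_n(v)g^{-1}$ lie in $H_0$. So for $h\in\Alt_n(v)$ we have
\[
E(g)h=E(gh)=E(ghg^{-1}g)=ghg^{-1}E(g).
\]
This says that $g^{-1}E(g)$ commutes with $h$. By Lemma \ref{lem:commutant}, $g^{-1}E(g)$ is a scalar. Since $E$ is idempotent, $E(g)$ is either $0$ or $g$.

The set $H=\{g\in V:g\in\cM\}$ is a subgroup normalized by $O$, and it is open because it contains $H_0$. The expectation $E$ is normal and maps every element of $V$ into $L(H)$. Hence $\cM=E(L(V))=L(H)$.

(ii) The group $G$ is open in $V$. An invariant subalgebra of $L(G)$ is a subalgebra of $L(V)$ normalized by $O$. By the proof of (i), it is $\C1$, or it is $L(H)$, where $H$ is the open subgroup of all group elements that it contains. An element of $V\setminus G$ does not preserve $L^2(G)\subseteq L^2(V)$, so it does not belong to $L(G)$. Hence $H\le G$, and $H$ is normal in $G$.

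(iii) An algebra containing $L(O)$ is normalized by $O$, so the map is surjective by (i). It is injective because, as in (ii), an open subgroup $H$ is the set of group elements in $L(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:B}(ii) with $G=V=\cN_{d,k}$. This group is simple by Kapoudjian's theorem \cite{Ka}; see also \cite{CDM,Zh}.
\end{proof}

\begin{remark}
For Neretin groups, the countable locally finite group $\bigcup_n\Sym(L_n)$ is dense in $O$. So in Theorem \ref{thm:B}(i) it is enough that this group normalizes the subalgebra. For $d=2$ and $k=1$ it is the group $S(2^\infty)$.
\end{remark}

\section{Remarks on general locally compact groups}\label{sec:remarks}

In this last section $G$ is an arbitrary locally compact group. We use Eymard's notion of support for elements of $L(G)$ \cite{Ey}. For an operator given by a bounded measure it is the support of that measure, and elements of $L(H)$ are supported in $H$ when $H$ is a closed subgroup.

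\begin{lemma}\label{lem:necessary}
Let $G$ have the ISR property, and let $C$ be a closed normal subgroup. Then
\begin{itemize}
\item[(1)] if $C$ is abelian, then $c^2=e$ for all $c\in C$, and $C$ is totally disconnected;
\item[(2)] $Z(L(C))=L(B)$ for a closed normal subgroup $B$ of $G$ which is central in $C$;
\item[(3)] if $C$ is compact, then it is abelian.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) we follow \cite[Example 3.5]{AJ}. The operators $c+c^{-1}$, $c\in C$, generate an invariant subalgebra, which must be $L(B)$ for some closed subgroup $B$. Comparing supports gives $C\subseteq B$. Every element of this subalgebra is fixed by the automorphism of $L(C)$ induced by inversion, so $c=c^{-1}$ for all $c\in C$. The characters of $C$ then take values in $\{\pm1\}$, so $C$ is totally disconnected.

In (2), the centre is invariant, so it equals some $L(B)$. Supports show that $B\subseteq C$, and $B$ commutes with $C$. For (3), the Haar measure of $C$ defines a central projection of $L(C)$ with support $C$. Hence $B=C$.
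\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $G$ have the ISR property, and let $G^0$ be its identity component. By the structure theory of connected locally compact groups \cite{MZ}, $G^0$ has a largest compact normal subgroup $C$, and $S=G^0/C$ is a Lie group. The subgroup $C$ is normal in $G$. By Lemma \ref{lem:necessary}, it is abelian and totally disconnected.

The preimage in $G^0$ of the solvable radical of $S$ is a closed solvable normal subgroup of $G$. Suppose that its identity component is non-trivial. The last non-trivial term of the closed derived series of this component is then a connected abelian closed normal subgroup of $G$, contrary to Lemma \ref{lem:necessary}(1). So the preimage is totally disconnected, the radical is trivial, and $S$ is semisimple.

By Lemma \ref{lem:necessary}, $Z(L(G^0))=L(B)$ for a central subgroup $B$ of $G^0$ in which every element has order at most two. The centre of $S$ is finitely generated, so $B$ has finite image in $S$. The algebra $L(S)$ is the direct summand of $L(G^0)$ cut out by the Haar measure of $C$, and hence it has finite-dimensional centre.

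If $S$ is non-trivial, however, its Casimir element defines an unbounded self-adjoint operator on $L^2(S)$ \cite{Se}. This operator commutes with left and right translations, so it is affiliated with $Z(L(S))$. That is impossible when the centre is finite-dimensional. Thus $G^0=C$ is both connected and totally disconnected, so it is trivial.
\end{proof}

By Lemma \ref{lem:necessary}(2), if a non-abelian topologically simple group has the ISR property, then its von Neumann algebra is a factor. We do not know whether the converse holds.

\begin{question}
Let $G$ be non-discrete, compactly generated, topologically simple and totally disconnected, and suppose that $L(G)$ is a factor. Must $G$ have the ISR property?
\end{question}

For discrete groups, rigidity of invariant random subalgebras is studied in \cite{AGHJ}. A negative answer to the next question would contain both Theorem \ref{thm:A} and the main result of \cite{Zh}.

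\begin{question}
Is there an $\cN_{d,k}$-invariant Borel probability measure on the space of von Neumann subalgebras of $L(\cN_{d,k})$ which is not concentrated on $\{\C1,L(\cN_{d,k})\}$?
\end{question}

\end{document}
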